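\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{fact}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\coeff}{coeff}

\begin{document}

\title[Symmetric products and connected sums]{Bordism classes of symmetric products of surfaces via connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulae of Chernykh and Gugnin for the complex and unoriented bordism classes of symmetric products of closed surfaces. The $n$-th symmetric product of a connected sum is the fibre product, over $\C P^n$, of the $n$-th symmetric products of the summands. This reduces the formulae to the sphere, the torus and the projective plane. One argument serves both bordism theories, and it computes neither the cohomology nor the characteristic classes of symmetric products of a general surface.
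\end{abstract}

\maketitle

\section{Introduction}

The \emph{$n$-th symmetric product} $SP^n(S)=S^{\times n}/\Sigma_n$ of a surface $S$ is the space of formal sums $x_1+\dots+x_n$ of points of $S$, which we call divisors. It is a manifold of dimension $2n$, and a complex manifold if $S$ is a Riemann surface. The basic example is $SP^n(\C P^1)=\C P^n$, where a divisor is identified with the binary form, up to a scalar, that vanishes on it.

Chernykh and Gugnin \cite{cg} recently found the complex bordism classes of these manifolds for compact Riemann surfaces, and their unoriented bordism classes for closed non-orientable surfaces. In the complex case they start from the description of $SP^n(S)$, for large $n$, as a projective bundle over the Jacobian with known Chern classes \cite{mat, mcd}. They derive relations in the top cohomology, carry them down to small $n$ by the splitting theorem of \cite{dold, nak}, and evaluate an arbitrary genus as a residue. Mishchenko's formula for the logarithm of the universal formal group law then gives the answer. The unoriented case requires either a parallel calculation based on \cite{dl}, or the complex case together with the Conner--Floyd theorem on conjugations \cite{cf}.

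The complex formula can also be reached through Hilbert schemes. Rennemo \cite{ren} proved that the Chern numbers of symmetric products of a curve are universal polynomials in its Euler characteristic, in analogy with the theorem of Ellingsrud, G\"ottsche and Lehn \cite{egl} for complex surfaces. Wang \cite[Theorems 2.1 and 2.3]{wang} recorded the resulting exponential form of the generating series, and the formula follows on evaluating it for $\C P^1$. These methods use rational coefficients, so they do not apply directly to Stiefel--Whitney numbers.

In this paper we prove the two formulae together, using none of the results above. We cut the surface along a circle and compare its symmetric products with those of the two capped halves. The comparison rests on one local fact: the space of divisors supported in two disjoint open sets splits into products. Apart from this, the main tools are Poincar\'e duality and the detection of bordism classes by characteristic numbers.

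\section{Main results}

We treat two cases simultaneously. In the \emph{complex case}, surfaces are Riemann surfaces, vector bundles are complex, and $[M]$ denotes a class in $\varOmega_*=\varOmega^U_*$. In the \emph{unoriented case}, surfaces carry a conformal structure (an atlas whose transition maps are locally holomorphic or antiholomorphic), vector bundles are real, and $\varOmega_*=\varOmega^O_*$. For a closed surface $S$ put
$$SP(S,t)=\sum_{n\ge0}[SP^n(S)]t^n\in\varOmega_*[[t]].$$
We write $\C P(t)=\sum_{n\ge0}[\C P^n]t^n=SP(\C P^1,t)$ in both cases, and $\R P(t)=\sum_{n\ge0}[\R P^{2n}]t^n$ in the unoriented case.

\begin{theorem}[{\cite[Theorem 2.1]{cg}}]\label{main}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every compact connected Riemann surface $C_g$ of genus $g$,
$$SP(C_g,t)=\C P(t)^{1-g}\quad\text{in }\varOmega^U_*[[t]].$$
\item For the connected sum $N_g$ of $g+1$ projective planes,
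$$SP(N_g,t)=\R P(t)^{1-g}\quad\text{in }\varOmega^O_*[[t]].$$
\end{enumerate}
\end{theorem}

We deduce this from a formula for connected sums. A \emph{neck} in a closed connected surface $S$ is a conformally embedded annulus
$$A=\{r_-<|z|<r_+\},\qquad 0<r_-<r_+<\infty,$$
which separates $S$ and whose embedding extends to a slightly larger annulus. In the complex case $z$ is taken to be holomorphic. Every separating simple closed curve is isotopic to the core of a neck, as one sees by uniformizing a tubular neighbourhood and shrinking it.

Let $Y_\pm$ be the component of $S\setminus A$ bounded by the circle $|z|=r_\pm$, and let $B_\pm$ be the corresponding disc in $\C P^1\setminus A$. Gluing gives four surfaces:
\begin{equation}\label{four}
\begin{aligned}
S&=Y_-\cup A\cup Y_+, &\qquad S_2&=B_-\cup A\cup Y_+,\\
S_1&=Y_-\cup A\cup B_+, & \C P^1&=B_-\cup A\cup B_+.
\end{aligned}
\end{equation}
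Thus $S=S_1\# S_2$.

\begin{theorem}\label{sum}
In both cases, for every neck in $S$,
$$SP(S,t)\cdot\C P(t)=SP(S_1,t)\cdot SP(S_2,t).$$
\end{theorem}

We also need three classical initial values, which are checked in Section \ref{prel}.

\begin{proposition}\label{init}
In the complex case, $SP(C_1,t)=1$. In the unoriented case, $SP(\R P^2,t)=\R P(t)$ and $\C P(t)=\R P(t)^2$.
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{main}]
We use induction on $g$, for all complex or conformal structures at once. The surfaces $C_0\cong\C P^1$ and $N_0=\R P^2$ give the base. For $g\ge1$, choose a neck that splits off a torus from $C_g$, or a projective plane from $N_g$. By Theorem \ref{sum} and Proposition \ref{init}, passing from $g-1$ to $g$ multiplies the series by $1/\C P(t)$ in (a), and by $\R P(t)/\C P(t)=1/\R P(t)$ in (b).
\end{proof}

\section{Preliminaries}\label{prel}

We first recall the standard charts on $SP^n(S)$. Let $D=\sum m_ix_i$ with the $x_i$ distinct, and take disjoint coordinate discs centred at the $x_i$. A divisor near $D$ has $m_i$ points in the $i$-th disc, and these are the roots of a monic polynomial $P_i$. The non-leading coefficients of all the $P_i$ are local coordinates on $SP^n(S)$. The following \emph{locality property} is immediate from this definition.

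\begin{itemize}
\item[(L)] If $O',O''\subset S$ are disjoint open sets, then addition of divisors identifies $SP^k(O')\times SP^l(O'')$ with an open submanifold of $SP^{k+l}(S)$. In particular, the tangent space at $\sum m_ix_i$ is a direct sum over the points $x_i$, and the $i$-th summand depends only on $m_i$ and the germ of $S$ at $x_i$.
\end{itemize}

Let $\Bbbk=\Z$ in the complex case and $\Bbbk=\Z_2$ in the unoriented case. Cohomology is taken with coefficients in $R=\Bbbk[b_1,b_2,\dots]$. Put $Q(y)=1+b_1y+b_2y^2+\cdots$. For a vector bundle $\xi$ with Chern or Stiefel--Whitney roots $y_i$, set $K(\xi)=\prod Q(y_i)$. This class is invertible, and $K(\xi\oplus\eta)=K(\xi)K(\eta)$. The coefficients of $\int_MK(TM)\in R$ are the characteristic numbers of $M$, so the fact that these numbers detect bordism reads as follows.

\begin{fact}[Thom, Milnor, Novikov; see {\cite[Chapters VI, VII]{sto}}]
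The map $[M]\mapsto\int_MK(TM)$ is an injective ring homomorphism $\varOmega_*\to R$.
\end{fact}

From now on we regard $\varOmega_*$ as a subring of $R$.

For a continuous map $F\colon V\to W$ of closed $\Bbbk$-oriented manifolds, let $F_!\colon H^*(V)\to H^*(W)$ be the map Poincar\'e dual to $F_*$. It is functorial, preserves integrals, commutes with cross products, and satisfies the projection formula $F_!(\alpha\cdot F^*\beta)=F_!\alpha\cdot\beta$. No signs arise, since in the complex case all our dimensions and degrees are even.

\begin{proof}[Proof of Proposition \ref{init}]
Write $C_1$ as $E=\C/\Lambda$, let $n\ge1$, and let $\sigma\colon SP^n(E)\to E$ be the sum map. Translating a divisor by $e\in E$ adds $ne$ to $\sigma$. Hence $\sigma$ is a submersion, and translation gives a covering $E\times\sigma^{-1}(0)\to SP^n(E)$ of degree $n^2$, the pullback of $n\colon E\to E$. Characteristic numbers are multiplied by the degree in a covering, so $n^2[SP^n(E)]=[E]\,[\sigma^{-1}(0)]=0$. As $R$ is torsion-free, $[SP^n(E)]=0$.

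A point of $SP^n(\R P^2)$ is an antipodally invariant divisor of degree $2n$ on $\C P^1$. Equivalently, it is a line of binary forms of degree $2n$ preserved by the antilinear involution $P(z,w)\mapsto\overline{P(-\bar w,\bar z)}$. These lines form $\R P^{2n}$ (cf.\ \cite{dl}). A homeomorphism suffices here, because Stiefel--Whitney numbers are homotopy invariant by Wu's formula \cite[\S 11]{ms}.

Finally, $w(\R P^n)=(1+y)^{n+1}$, while $w(\C P^n)=(1+h)^{n+1}$ becomes $(1+y)^{2n+2}$ if we write $h=y^2$. In characteristic $2$ this gives
$$[\C P^n]=\coeff_{2n}Q^{2n+2}=(\coeff_nQ^{n+1})^2=[\R P^n]^2.$$
For odd $n$ the class vanishes, since $Q^{n+1}$ is then a square. Hence $\C P(t)=\R P(t)^2$.
\end{proof}

\section{Proof of the main results}

It remains to prove Theorem \ref{sum}. By the Tietze theorem there are continuous maps $c_\pm\colon Y_\pm\to B_\pm$ equal to the identity on the boundary circles. Applying $c_-$ horizontally and $c_+$ vertically in \eqref{four}, and the identity on the remaining pieces, we get the commutative square on the left:
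$$
\begin{tikzcd}
S\arrow[r,"q_2"]\arrow[d,"q_1"']\arrow[dr,"f"] & S_2\arrow[d,"f_2"]\\
S_1\arrow[r,"f_1"'] & \C P^1
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
M\arrow[r,"q_2"]\arrow[d,"q_1"']\arrow[dr,"f"] & M_2\arrow[d,"f_2"]\\
M_1\arrow[r,"f_1"'] & \C P^n
\end{tikzcd}
$$
Fix $n\ge1$. The square on the right is obtained by applying $SP^n$, and we keep the names of the maps. These maps need not be smooth. They have degree one, since each is the identity over the open set $SP^n(A)$.

We first compare the four tangent bundles.

\begin{lemma}\label{tangent}
$TM\oplus f^*T\C P^n\cong q_1^*TM_1\oplus q_2^*TM_2$.
\end{lemma}

\begin{proof}
Denote these four bundles on $M$ by $T,T_0,T_1,T_2$, in this order. For $r_-<r<r_+$, let $W_r\subset M$ be the open set of divisors that miss the circle $|z|=r$. A divisor has finitely many points, so the $W_r$ cover $M$.

The circle cuts each surface in \eqref{four} into a negative and a positive half. By (L), over $W_r$ each of the four bundles splits accordingly into two summands, of locally constant rank; we write $v=v^-+v^+$. Each half is shared by two of the surfaces, so
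$$T^-=T_1^-,\qquad T_0^+=T_1^+,\qquad T_0^-=T_2^-,\qquad T^+=T_2^+.$$
Over $W_r$ we therefore have an isomorphism
$$\phi_r\colon T\oplus T_0\to T_1\oplus T_2,\qquad \phi_r(v,w)=(v^--w^+,\;w^-+v^+).$$
Take a partition of unity $\rho_r$ subordinate to a finite subcover and put $\phi=\sum\rho_r\phi_r$.

To see that $\phi$ is invertible at $D\in M$, split the four fibres point by point, as in (L). A point outside $A$ lies in the same half for every $r$. So on the summands coming from such points all the $\phi_r$ defined at $D$ are the same isomorphism. A point $x\in A$ of $D$ contributes the same space $G$ to all four fibres. On $G\oplus G$ the map $\phi_r$ is the identity if $|z(x)|<r$, and is $(v,w)\mapsto(-w,v)$ if $|z(x)|>r$. Hence $\phi$ acts on $G\oplus G$ by a matrix
$$\begin{pmatrix}\lambda&\lambda-1\\1-\lambda&\lambda\end{pmatrix},\qquad 0\le\lambda\le1,$$
whose determinant $\lambda^2+(1-\lambda)^2$ is positive.
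\end{proof}

Next we show that $M$ is the fibre product of $M_1$ and $M_2$, and that it behaves in cohomology like a transverse one.

\begin{lemma}\label{fibre}
For classes $\alpha_i\in H^*(M_i)$ we have
$$f_!(q_1^*\alpha_1\cdot q_2^*\alpha_2)=f_{1!}\alpha_1\cdot f_{2!}\alpha_2.$$
\end{lemma}

\begin{proof}
Let $\iota=(q_1,q_2)\colon M\to M_1\times M_2$, let $F=f_1\times f_2$, and let $d\colon\C P^n\to\C P^n\times\C P^n$ be the diagonal map, so that $F\iota=df$. Put $\delta=d_!1$. The map $d_!$ is injective, because $d$ has a left inverse.

Decompose $D'\in M_1$ and $D''\in M_2$ according to the three pieces in \eqref{four}. The equation $f_1(D')=f_2(D'')$ says that
$$c_-(D'_-)=D''_-,\qquad D'_A=D''_A,\qquad D'_+=c_+(D''_+).$$
If it holds, then $D=D'_-+D'_A+D''_+$ is the unique divisor with $\iota(D)=(D',D'')$. Thus $\iota$ is a homeomorphism of $M$ onto the preimage of the diagonal under $F$.

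We claim that $F^*\delta=\iota_!1$. The class $\delta$ vanishes off the diagonal, so $F^*\delta$ vanishes off $\iota(M)$. Its Poincar\'e dual is therefore represented by a $2n$-cycle in any given neighbourhood of $\iota(M)$. A compact manifold is an absolute neighbourhood retract (see \cite[Appendix]{hat}), so a small enough neighbourhood can be deformed into $\iota(M)$ within $M_1\times M_2$. Since $M$ is connected of dimension $2n$, we get $F^*\delta=\mu\,\iota_!1$ for some $\mu\in\Bbbk$. Apply $F_!$. As $F$ and $f$ have degree one,
$$d_!1=F_!F^*\delta=\mu\,d_!f_!1=\mu\,d_!1,$$
so $\mu=1$, as claimed.

Now the projection formula gives, for $\alpha=\alpha_1\times\alpha_2$,
$$d_!f_!\iota^*\alpha=F_!\iota_!\iota^*\alpha=F_!(\alpha\cdot F^*\delta)=F_!\alpha\cdot\delta=d_!d^*F_!\alpha.$$
Cancelling $d_!$ proves the lemma.
\end{proof}

The last lemma recovers the series $SP(S,t)$ from $f_!K(TM)$. Let $h\in H^2(\C P^n)$ be the hyperplane class and put $u=h/K(\mathcal O(1))$. Since $u$ equals $h$ plus terms of higher degree,
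$$H^*(\C P^n)=R[u]/(u^{n+1}).$$

\begin{lemma}\label{series}
We have
$$f_!K(TM)=\frac{SP(S,u)}{\C P(u)}\,K(T\C P^n),$$
and the same holds with $f,M,S$ replaced by $f_i,M_i,S_i$.
\end{lemma}

\begin{proof}
We only use that $f\colon S\to\C P^1$ is the identity over $A$, so the argument applies equally to $f_1$, $f_2$ and the identity map of $\C P^1$.

Fix $x\in A$. Near a divisor containing $x$, let $\ell$ be the constant term of the polynomial belonging to the disc centred at $x$. It is one of the local coordinates, and $\ell=0$ is a local equation for the divisors that contain $x$. In $M$ these divisors form the submanifold $x+SP^{n-1}(S)\cong SP^{n-1}(S)$. In $\C P^n$ they form a hyperplane. In both manifolds the ratios of the local equations (with the equation $1$ used on the complement) define a smooth complex line bundle, with a section vanishing transversally along the submanifold. On $\C P^n$ this bundle is $\mathcal O(1)$. On $M$ it is $f^*\mathcal O(1)$, because $\ell\circ f=\ell$.

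So $SP^{n-1}(S)\subset M$ is dual to $f^*h$ and has normal bundle $f^*\mathcal O(1)$. Also, $f$ commutes with adding $x$. By the definition of $u$, it follows that for $k\ge1$
$$\int_{SP^n(S)}f^*u^k\cdot K(TSP^n(S))=\int_{SP^{n-1}(S)}f^*u^{k-1}\cdot K(TSP^{n-1}(S)).$$
By induction the left side equals $[SP^{n-k}(S)]$ for $0\le k\le n$, and it is zero for $k>n$. In other words, for every $p\in R[[t]]$,
$$\int_{\C P^n}p(u)\cdot f_!K(TM)=\coeff_n\bigl(p(t)\,SP(S,t)\bigr).$$
For the identity map of $\C P^1$ this reads
$$\int_{\C P^n}p(u)\cdot K(T\C P^n)=\coeff_n\bigl(p(t)\,\C P(t)\bigr).$$
Replacing $p(t)$ by $p(t)SP(S,t)/\C P(t)$ in the second formula, we see that the two sides of the lemma have the same integral against every class $p(u)$. By Poincar\'e duality they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
Lemma \ref{tangent} gives
$$K(TM)\cdot f^*K(T\C P^n)=q_1^*K(TM_1)\cdot q_2^*K(TM_2).$$
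Applying $f_!$ and Lemma \ref{fibre}, we obtain
$$f_!K(TM)\cdot K(T\C P^n)=f_{1!}K(TM_1)\cdot f_{2!}K(TM_2).$$
Substitute Lemma \ref{series} and cancel invertible factors. The result is
$$SP(S,u)\cdot\C P(u)=SP(S_1,u)\cdot SP(S_2,u)\quad\text{in }R[u]/(u^{n+1}).$$
Since $n$ is arbitrary, this proves Theorem \ref{sum}, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
Two devices above are borrowed. The rotation from the identity to the signed interchange in Lemma \ref{tangent} is standard in $K$-theory, and it is used for cutting and pasting in proofs of the relative index theorem; see \cite{bun}. For $n=1$ that lemma is the usual description of the stable tangent bundle of a connected sum. The recursion in Lemma \ref{series} is Hirzebruch's formula for the genus of a hypersurface \cite{hir}. The normal bundle entering it, which we read off from the charts, goes back to Schwarzenberger \cite{sch} for complex curves, and is also used in \cite{cg}.
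\end{remark}

\begin{thebibliography}{Mcd62}

\bibitem[Bu95]{bun} U. Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. 303 (1995), 241--279.

\bibitem[CG26]{cg} G. S. Chernykh, D. V. Gugnin, \emph{On bordism classes of symmetric products of surfaces}, arXiv:2611.07813.

\bibitem[CF64]{cf} P. E. Conner, E. E. Floyd, \emph{Differentiable Periodic Maps}, Academic Press, New York, 1964.

\bibitem[Dol58]{dold} A. Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. (2) 68 (1958), 54--80.

\bibitem[DL71]{dl} J. L. Dupont, G. Lusztig, \emph{On manifolds satisfying $w_1^2=0$}, Topology 10 (1971), 81--92.

\bibitem[EGL01]{egl} G. Ellingsrud, L. G\"ottsche, M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001), 81--100.

\bibitem[Hat]{hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

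\bibitem[Hir]{hir} F. Hirzebruch, \emph{Topological Methods in Algebraic Geometry}, 3rd ed., Springer, 1966.

\bibitem[Mcd62]{mcd} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962), 319--343.

\bibitem[Mat61]{mat} A. Mattuck, \emph{Picard bundles}, Illinois J. Math. 5 (1961), 550--564.

\bibitem[MS]{ms} J. W. Milnor, J. D. Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.

\bibitem[Nak57]{nak} M. Nakaoka, \emph{Cohomology of symmetric products}, J. Inst. Polytech. Osaka City Univ. Ser. A 8 (1957), 121--145.

\bibitem[Ren12]{ren} J. V. Rennemo, \emph{Universal polynomials for tautological integrals on Hilbert schemes}, arXiv:1205.1851.

\bibitem[Sch63]{sch} R. L. E. Schwarzenberger, \emph{Jacobians and symmetric products}, Illinois J. Math. 7 (1963), 257--268.

\bibitem[Sto]{sto} R. E. Stong, \emph{Notes on Cobordism Theory}, Princeton University Press, 1968.

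\bibitem[Wa15]{wang} Z. Wang, \emph{Tautological integrals on symmetric products of curves}, arXiv:1506.08405.

\end{thebibliography}
\end{document}
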